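\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\uround}[1]{\lceil #1 \rceil}
\newcommand{\lround}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\lcm}{lcm}
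\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The optimal constant for K3 and symplectic fibrations]{The optimal constant in the canonical bundle formula for K3 and symplectic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14D07, 14E30, 14J28, 14J42, 11F55}

\begin{abstract}
Fujino and Kim proved that the moduli part in the canonical bundle formula is $b$-semi-ample for fibrations in K3 surfaces and in primitive symplectic varieties, and Engel, Filipazzi, Greer, Mauri and Svaldi proved that some multiple depending on the second Betti number is $b$-free. We show that the multiple $\lcm\{k:\varphi(k)\le r\}$ is $b$-free, where $r$ is the rank of the transcendental lattice of a very general fiber. For K3 fibrations this is optimal for every $r$, and the exact analogue of Kodaira's constant $12$ is $6983776800$. The proof determines, for each rank, the weights in which orthogonal modular forms never have a common zero on the Baily--Borel compactification.
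\end{abstract}

\maketitle

\section{Introduction}

In Kodaira's formula for an elliptic surface, $12$ times the moduli part is the pull-back of $\cO_{\PP^1}(1)$ by the $j$-invariant. It is therefore free, and no smaller multiple is free for all elliptic surfaces. For an lc-trivial fibration $f\colon (X,\Delta)\to Y$ of any relative dimension one has a similar formula
$$K_X+\Delta\sim_{\QQ} f^*(K_Y+B_Y+M_Y),$$
and the moduli parts on the birational models of $Y$ form a $b$-divisor $\bM_Y$. Prokhorov and Shokurov conjectured that $\bM_Y$ is $b$-semi-ample, and that $I\bM_Y$ is $b$-free for an integer $I$ depending only on the dimension and on the horizontal coefficients of $\Delta$ \cite[Conjecture 7.13]{PS09}. The following results are the closest to ours.
\begin{enumerate}
\item $\bM_Y$ is $b$-semi-ample if the general fiber is a K3 surface or an Abelian variety \cite{Fuj03}, or a primitive symplectic variety \cite[Theorem 1.1]{Kim24}.
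\item $\bM_Y$ is $b$-semi-ample whenever $\Delta$ is effective over the generic point of $Y$ \cite{BFMT25}.
\item The denominators of $\bM_Y$ are bounded in terms of the index and a middle Betti number \cite{FM00}. A bound in terms of the dimension and the coefficients is announced in \cite{OAI26}.
\item If the general fiber is an Abelian variety of dimension $g$, or a primitive symplectic variety with second Betti number $b_2$, then $I\bM_Y$ is $b$-free for some $I$ depending only on $g$, resp.\ $b_2$ \cite[Theorem C]{EFGMS25}.
\end{enumerate}

We ask which number takes the place of $12$ for symplectic fibers. Let $\varphi$ be Euler's function, and put
$$N(r)=\lcm\{k\ge 1:\varphi(k)\le r\},\qquad I(r,m)=\frac{N(r)}{\gcd(N(r),m)}.$$
For example, $N(2)=12$, $N(4)=120$, $N(6)=2520$, and
$$N(20)=N(21)=2^5\cdot 3^3\cdot 5^2\cdot 7\cdot 11\cdot 13\cdot 17\cdot 19=6983776800.$$
The function $N$ is the one that Fujino and Mori use to clear the denominators of the moduli part. We show that freeness requires no further factor. Throughout, $\bM_Y$ is normalized as in \S\ref{sub:cbf}, which for symplectic fibers determines it up to linear equivalence.

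\begin{theo}\label{theo:main}
Let $f\colon (X,\Delta)\to Y$ be an lc-trivial fibration with $\Delta$ vertical, whose general fiber is a primitive symplectic variety of dimension $2m$. Let $r$ be the transcendental rank of $f$ (see Definition \ref{defi:rank}). Then $I(r,m)\bM_Y$ is $b$-free.
\end{theo}

\begin{theo}\label{theo:sharp}
The constant in Theorem \ref{theo:main} is optimal in the following sense.
\begin{enumerate}
\item Suppose that $2\le r\le 21$, or that $m$ is even and $2\le r\le 27$. If $k\bM_Y$ is $b$-free for all fibrations as in Theorem \ref{theo:main} of relative dimension $2m$ and transcendental rank at most $r$, then $I(r,m)$ divides $k$.
\item For every $m\geq 1$ there are eight fibrations over $\PP^1$, with general fiber the Hilbert scheme of $m$ points on a K3 surface, for which the least common denominator of the numbers $\deg M_{\PP^1}$ is $I(21,m)$. Hence this constant cannot be lowered by changing the moduli part within its numerical class.
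\end{enumerate}
\end{theo}

\begin{coro}\label{coro:low}
Each of the following integers is the smallest $I>0$ such that $I\bM_Y$ is $b$-free for all lc-trivial fibrations of the given type.
\begin{enumerate}
\item $I=6983776800$, if the general fiber is a smooth surface of Kodaira dimension zero, or a klt surface pair with coefficients in $\{1-1/k:k\ge1\}$.
\item $I=80313433200$, if the general fiber is a hyperk\"ahler fourfold and $\Delta$ is vertical.
\end{enumerate}
\end{coro}

According to the recent preprints \cite{FWWZ26,FWZ26}, hyperk\"ahler manifolds of dimension $6$ or of dimension at least $20$ have $b_2\le 23$. Granting this, Theorem \ref{theo:main} shows that the single integer $N(22)=160626866400$ works for hyperk\"ahler fibers in all these dimensions. These preprints are not used in the proofs.

As in \cite{Fuj03,Kim24,EFGMS25}, we pull back modular forms by the period map of the second cohomology. The new input is the following statement.

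\begin{theo}\label{theo:modular}
Let $\Lambda$ be a lattice of signature $(2,r-2)$ with $r\ge3$. Then the modular forms of weight $N(r)$ for $\mathrm{O}^+(\Lambda)$ have no common zero on the Baily--Borel compactification. A positive weight has this property for all such $\Lambda$ if and only if it is a multiple of $N(r)$.
\end{theo}

The Baily--Borel compactification is log canonical, and its log canonical class is a multiple of the Hodge class $\lambda$. The idea of using this for effective freeness is due to \cite{EFGMS25}. However, the Cartier index of $\lambda$ can be as large as $N(r)$, and the general effective base point free theorems only give the freeness of a further multiple. We avoid this loss in two steps. First, large indices occur only on small subsets, which gives good lower bounds for $\lambda^d\cdot Z$ when $d=\dim Z\ge2$. With these bounds, Helmke's method \cite{Hel97}, with the bookkeeping of Ghidelli and Lacini \cite{GL21}, produces a log canonical center of dimension at most one through a given point. Second, a curve may have degree too small to be cut down further, so we lift sections from it directly. The orbifold points responsible for its small degree contribute to the divisorial part in subadjunction, and this contribution is exactly what is needed.

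\section{Preliminaries}

\subsection{The canonical bundle formula}\label{sub:cbf}
We work over $\CC$ and follow \cite{Amb04,Kim24}.

\medskip
\noindent{\bf Notation and terminology.}
\begin{enumerate}
\item The divisor in a pair may have negative coefficients unless we say that it is effective.
\item An {\it lc-trivial fibration} $f\colon(X,\Delta)\to Y$ is a surjective morphism with connected fibers between normal projective varieties such that $K_X+\Delta\sim_{\QQ,f}0$, the pair is klt over the generic point of $Y$, and $h^0(F',\uround{-\Delta'|_{F'}})=1$ for the general fiber $F'$ of a crepant log resolution $(X',\Delta')$.
\item A $b$-divisor is {\it $b$-free} if it descends to a birational model on which it is a base point free Cartier divisor.
\end{enumerate}

Let $\iota$ be the smallest positive integer such that $\iota(K_X+\Delta)\sim0$ on the generic fiber. As in \cite{Amb04}, we choose a rational function $\psi$ and a $\QQ$-divisor $L$ on $Y$ with
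\begin{equation}\label{eq:normal}
K_X+\Delta+\tfrac1\iota\dv(\psi)=f^*L.
\end{equation}
For a prime divisor $P\subset Y$, let $t_P$ be the log canonical threshold of $f^*P$ with respect to $(X,\Delta)$ over the generic point of $P$. Then
$$B_Y=\sum_P(1-t_P)P,\qquad M_Y=L-K_Y-B_Y.$$
The same construction on all birational models gives $\bM_Y$. It is unchanged if $(X,\Delta)$ is replaced by a crepant model or if a pull-back from $Y$ is added to $\Delta$. Another choice of $\psi$ changes $\iota\bM_Y$ by a principal divisor, and our results hold for every choice. If $Y$ is a curve, then $\deg M_Y\ge0$ \cite{Kaw98,Amb04}.

\begin{defi}\label{defi:rank}
A normal projective variety $F$ is {\it primitive symplectic} if it has canonical singularities, $H^1(F,\cO_F)=0$, and $H^0(F,\Omega_F^{[2]})$ is spanned by a form which is symplectic on the smooth locus. The {\it transcendental rank} of a fibration is $b_2(F')-\rho(F')$, where $F'$ is a resolution of a very general fiber.
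\end{defi}

In Theorem \ref{theo:main} we have $\iota=1$. We also have $2\le r\le b_2(F)-1$, since the image of $H^2(F,\QQ)$ in $H^2(F',\QQ)$ contains the transcendental part and a non-zero algebraic class.

\subsection{Baily--Borel compactifications}\label{sub:bb}
Let $\Lambda$ be a lattice of signature $(2,n)$ and rank $r=n+2$. It will be enough to consider odd $r\geq 3$. Let $\cD$ be a component of $\{[\omega]\in\PP(\Lambda_\CC):(\omega,\omega)=0,\ (\omega,\bar\omega)>0\}$, and let $\Gamma=\mathrm{O}^+(\Lambda)$ be its stabilizer. Fix a neat normal subgroup $\Gamma'\subset\Gamma$ of finite index, and put $G=\Gamma/\Gamma'$. We denote by
$$\pi\colon V'\to V=V'/G$$
the map between the Baily--Borel compactifications of $\Gamma'\backslash\cD$ and $\Gamma\backslash\cD$. We use the following standard facts, see \cite{BB66,Loo03}.

\begin{enumerate}
\item[(V1)] The tautological bundle extends to an ample $G$-linearized line bundle $\lambda'$ on $V'$. The boundary $\partial V$ is a finite disjoint union of points, called cusps, and of quotients of the upper half plane by finite index subgroups of $\mathrm{SL}_2(\ZZ)$. The closure of such a curve is obtained by adding cusps, and on its normalization $\lambda'$ induces the bundle of elliptic modular forms of weight one.
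\item[(V2)] Write $\lambda'=\pi^*\lambda$ for a $\QQ$-Cartier class $\lambda$. If $n\ge3$, define an effective $\Theta$ by $K_{V'}=\pi^*(K_V+\Theta)$. If $n=1$, add the cusps to $K_{V'}$ in this formula. Then
$$K_V+\Theta\sim_\QQ n\lambda,$$
the pair $(V,\Theta)$ is lc, and its non-klt locus is $\partial V$ \cite[Proposition 3.4]{Mum77}, \cite{Ale96}. In particular $\partial V$ is seminormal \cite[Theorem 9.1]{Fuj11}.
\item[(V3)] For the metric $(\omega,\bar\omega)$, the norm of a local generator of $\lambda'$ and the inverse of this norm grow at most like a power of the logarithm of the distance to the boundary \cite[Theorem 3.1 and Proposition 3.4]{Mum77}.
\end{enumerate}

For $x=\pi(x')$, let $e(x)$ be the order of the character by which the stabilizer $G_{x'}$ acts on the fiber of $\lambda'$. If $e(x)$ divides $k$, then $\lambda'^{\otimes k}$ descends to a line bundle near $x$. If $x\notin \partial V$, then $e(x)$ is the order of an eigenvalue of an element of finite order of $\Gamma$. By (V1), on $\partial V$ we have $e(x)\le2$, except at finitely many elliptic points, where $e(x)\in\{3,4,6\}$. In all cases
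\begin{equation}\label{eq:index}
\varphi(e(x))\le r.
\end{equation}
Therefore $\lambda'^{\otimes N(r)}$ descends to an ample line bundle $\cL$ on $V$, whose sections are the modular forms of weight $N(r)$. The first assertion of Theorem \ref{theo:modular} says that $\cL$ is globally generated.

\subsection{Summary of Helmke's method}\label{sub:helmke}
Let $(U,\Theta)$ be a projective pair with $\Theta$ effective, which is klt at a point $x$. Let $D$ be an effective $\QQ$-Cartier $\QQ$-divisor such that $(U,\Theta+D)$ is lc at $x$.

\begin{enumerate}
\item[(L1)] If the pair is not klt at $x$, there is a smallest lc center $Z$ through $x$, and $Z$ is normal at $x$ \cite[\S1]{Kaw97}. If the pair is klt at $x$, we put $Z=U$.
\item[(L2)] (Tie-breaking, \cite[\S2]{Kaw97}, \cite[\S8.7]{Kol07}.) Suppose that $Z\ne U$. There is an effective $D_1$, $\QQ$-linearly equivalent to a multiple of any given ample divisor, with the following property. For small rational $\epsilon>0$ and $D_\epsilon=(1-\epsilon)D+\epsilon D_1$, the pair $(U,\Theta+D_\epsilon)$ is lc at $x$, it has exactly one lc place whose center contains $x$, and this center is $Z$.
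\item[(L3)] (Connectedness, \cite[Theorem 7.4]{Kol97}.) On a log resolution of a pair with effective divisor, the union of the components with coefficient $\ge1$ in the crepant pull-back meets every fiber in a connected set.
\item[(L4)] Suppose that $\Theta=0$ and that $U$ is smooth of dimension $n$ at $x$. Helmke's {\it local discrepancy} $b_x(D)$ is the log canonical threshold of the maximal ideal $\fm_x$ with respect to $(U,D)$. Thus $b_x(0)=n$, and $b_x(D)=0$ if and only if $Z=\{x\}$. If $d=\dim Z>0$, then by \cite[Theorem 4.3]{Hel97} (see also \cite[\S3]{GL21})
$$b_x(D)\le d,\qquad \mult_xZ\le\binom{n-\uround{b_x(D)}}{n-d}.$$
\end{enumerate}

The next lemma is a form of inversion of adjunction, and its last part is the basic estimate of \cite{Hel97}. We include a proof because we will apply it to $G$-invariant divisors, which cannot be chosen to be general.

\begin{lemm}\label{lemm:inversion}
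Let $H$ and $H_1$ be effective $\QQ$-Cartier $\QQ$-divisors, defined near $x$, whose supports do not contain $Z$.
\begin{enumerate}
\item Suppose that $E$ is the only lc place of $(U,\Theta+D)$ whose center contains $x$. Let $\mu\colon W\to U$ be a log resolution with $K_W+E+C=\mu^*(K_U+\Theta+D)$. If $(E,(C+\mu^*H)|_E)$ is klt over a neighborhood of $x$, then $(U,\Theta+D+H)$ is lc at $x$.
\item If $H|_Z=H_1|_Z$ and $(U,\Theta+D+H)$ is lc at $x$, then so is $(U,\Theta+D+H_1)$.
\item In the situation of {\rm(L4)}, let $h\in(\fm_x^k+\cI_Z)\setminus\cI_Z$ with $k\ge1$, and let $c>0$ be rational. If $(U,D+c\dv h)$ is lc at $x$, then $0\le b_x(D+c\dv h)\le b_x(D)-ck$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We may assume that $\mu$ also resolves $H$. No component of $C+\mu^*H$ with coefficient $\ge1$ meets $E\cap\mu^{-1}(x)$. By (L3), no such component meets $\mu^{-1}(x)$.

(2) We may assume that $Z\ne U$. For rational $0<\tau<1$, the pairs $(U,\Theta+D)$ and $(U,\Theta+D+\tau H)$ have the same lc places near $x$, and $H$ has order zero along them. So for small $\epsilon$, the pair $(U,\Theta+D_\epsilon+\tau H)$ is lc at $x$, and its only lc place near $x$ is the place $E$ given by (L2). The pair induced on $E$ is then klt over a neighborhood of $x$, and it does not change if we replace $H$ by $H_1$. By (1), $(U,\Theta+D_\epsilon+\tau H_1)$ is lc at $x$. Let $\epsilon\to0$ and then $\tau\to1$.

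(3) Choose $h_1\in\fm_x^k$ with $h-h_1\in\cI_Z$, and put $b_1=b_x(D+c\dv h)$. Let $A$ be the average of $n+1$ general hypersurfaces through $x$. By Bertini's theorem, $(U,D+c\dv h+b_1A)$ is lc at $x$. By (2), so is $(U,D+c\dv h_1+b_1A)$. The order of $c\dv h_1+b_1A$ along any divisor over $x$ is at least $ck+b_1$ times the order of $\fm_x$. Hence $b_x(D)\ge ck+b_1$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}

In this section we assume Theorem \ref{theo:modular}, whose proof in \S\ref{sec:modular} does not depend on \S\S3--4. The symplectic form of a primitive symplectic variety extends to any resolution (see \cite[\S2.2]{Kim24}). So Theorem \ref{theo:main} is a special case of the following statement.

\begin{prop}\label{prop:general}
Let $f\colon(X,\Delta)\to Y$ be an lc-trivial fibration of relative dimension $2m$ and transcendental rank $r$, with $\iota=1$. Suppose that a resolution $F'$ of the general fiber satisfies $H^0(F',\Omega^2_{F'})=\CC\sigma$ and $\sigma^m\ne0$. Then $I(r,m)\bM_Y$ is $b$-free.
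\end{prop}

\begin{proof}
We may assume that $X$ and $Y$ are smooth. Let $Y^\circ$ be an open set over which $f$ is smooth. By \eqref{eq:normal}, there is a rational top form $\Omega$ on $X$ with $\dv\Omega=f^*L-\Delta$. It has no horizontal poles, because the horizontal coefficients of $\Delta$ are integers less than $1$. Let $\eta$ be a rational top form on $Y$, and take $K_Y=\dv\eta$. Then $s=\Omega/f^*\eta$ is a rational section of $f_*\omega_{X/Y}$, and this sheaf has rank one by the definition of an lc-trivial fibration. We put $\norm{s}^2(y)=\int_{X_y}|s\wedge\bar s|$.

Fix an ample class $\kappa$ on $X$, and consider the form $\int\alpha\beta\kappa^{2m-2}$ on $R^2f_*\ZZ|_{Y^\circ}$ modulo torsion. The N\'eron--Severi group of a very general fiber spans a local subsystem. Its orthogonal complement $\TT$ is a polarized variation of Hodge structures of signature $(2,r-2)$, with Hodge line $F^2=\CC\sigma$. If $r$ is even, then $N(r+1)=N(r)$, and we add a constant summand $\langle-1\rangle$ of type $(1,1)$ before forming the period map. This gives a map $\wp\colon Y^\circ\to V$, with $V$ as in \S\ref{sub:bb}, which is algebraic by \cite{Bor72}. After blowing up $Y$, it extends to a morphism $\wp\colon Y\to V$.

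Put $I=I(r,m)$, and write $mI=aN(r)$. As in \cite{Kim24}, we use the cup product $\Sym^m\TT\to R^{2m}f_*\QQ$ to identify
$$\wp^*\cL^{\otimes a}=(F^2)^{\otimes mI}=(f_*\omega_{X/Y})^{\otimes I}\quad\text{over }Y^\circ.$$
This respects the metrics up to a constant. Indeed, $\Sym^m\TT_\CC$ carries two flat hermitian forms, one induced by the polarization of $\TT$ and one by the intersection form of the fiber. The first is non-degenerate, and the Hodge decomposition is orthogonal for both. Their ratio on $\sigma^m$ is thus an eigenvalue of a flat endomorphism, and so it is constant.

Let $P\subset Y$ be a prime divisor. Take a small polydisc $S$ around a general point of $P$, and an equation $z$ of $P$ on $S$. Write $s^I=h\cdot\wp^*\xi$, where $\xi$ is a local generator of $\cL^{\otimes a}$ and $h$ is a holomorphic unit on $S\setminus P$. By (V3), we have $\norm{s}^I=|h|\,|z|^{o(1)}$ as $z\to0$. By Fubini's theorem,
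$$\int_{f^{-1}(S)}|z|^{-2\tau}\,|\Omega\wedge\bar\Omega|=\int_S|z|^{-2\tau}\norm{s}^2\,|\eta\wedge\bar\eta|.$$
The supremum of those $\tau$ for which the left side is finite is $t_P+\ord_PL$. In particular, $|h|^{2/I}|z|^{k}$ is integrable for large $k$, so $h$ is meromorphic along $P$ by the sub-mean value inequality. The same supremum computed on the right side is $1+\ord_P\eta+\frac1I\ord_Ph$. Therefore
\begin{equation}\label{eq:exponent}
\ord_PM_Y=\tfrac1I\ord_Ph,\qquad\text{and hence}\qquad \norm{s}=|z|^{\ord_PM_Y+o(1)}.
\end{equation}
Meromorphic sections extend across codimension two. So $s^I$ is a rational section of $\wp^*\cL^{\otimes a}$ with divisor $IM_Y$. The same computation applies on every smooth model over $Y$, with the same $s$. Hence $\bM_Y$ descends to $Y$, and $IM_Y$ is free by Theorem \ref{theo:modular}.
\end{proof}

\section{Proof of Theorem \ref{theo:sharp}}

We compute the moduli part from \eqref{eq:exponent}. Any non-zero rational relative top form may be used as $s$, since this choice only changes $M_Y$ by a principal divisor.

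\begin{proof}[Proof of Theorem \ref{theo:sharp}]
(1) It is enough to show that $q$ divides $km$ for every prime power $q>2$ with $\varphi(q)\le r$. We first recall that for $\varphi(q)\le20$ there is a projective K3 surface of transcendental rank $\varphi(q)$ with an automorphism of order $q$ which multiplies the $2$-form by a primitive $q$-th root of unity. For odd $q$ this is Vorontsov's theorem, see \cite{OZ00}. For even $q$, let $\zeta$ be a primitive $q$-th root of unity, and take the following elliptic surfaces with $\sigma=dx\wedge dt/y$. The last two appear in \cite{Sch10} and \cite{Ogu93}.
$$\begin{array}{c|l|l|l}
q&\text{equation}&\text{automorphism}&\text{some singular fibers}\\\hline
4&y^2=x^3+t^3(t-1)^2x&(-x,\zeta y,t)&\mathrm{III}^*,\mathrm{III}^*,\mathrm{I}_0^*\\
8&y^2=x^3+t^3(t^2-1)x&(\zeta^2x,\zeta^3y,-t)&\mathrm{III}^*,\mathrm{III}^*,\mathrm{III},\mathrm{III}\\
16&y^2=x^3+t^2x+t^7&(\zeta^{10}x,\zeta^7y,\zeta^2t)&\mathrm{II}^*,\mathrm{I}_0^*\\
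32&y^2=x^3+t^2x+t^{11}&(\zeta^{18}x,\zeta^{11}y,\zeta^2t)&\mathrm{I}_0^*
\end{array}$$
In each case the singular fibers give $\rho\ge22-\varphi(q)$. Let $F$ be the Hilbert scheme of $m$ points on the K3 surface.

The only other prime power with $\varphi(q)\le27$ is $q=23$, which we need only for even $m$. By \cite{BCMS16}, there is a hyperk\"ahler fourfold with $b_2=23$ and a non-symplectic automorphism of order $23$. It is projective, of transcendental rank $22$, and we let $F$ be its $(m/2)$-th symmetric product.

In all cases, a cyclic group of order $q$ acts on $F$ and scales its symplectic form $\sigma$ by a faithful character. Let it act on the coordinate $\tau$ of $\PP^1$ by the inverse character. The quotient of $F\times\PP^1$ is fibered over the line with coordinate $z=\tau^q$, with general fiber $F$. The form $s=\tau^m\sigma^m$ is invariant, and $\norm{s}$ is a constant times $|z|^{m/q}$. So $M_{\PP^1}$ has coefficient $m/q$ at $z=0$, and $kM_{\PP^1}$ is integral only if $q$ divides $km$.

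(2) Consider the eight pencils $y^2=\Phi_0+\Phi_1+z\Phi_2$ given by the following table.
$$\begin{array}{l|c|l|c|c|l}
\Phi_0&\Phi_1&\Phi_2&\deg(x,y,t)&c&w\\\hline
x^3+t^{11}&1&x,\ tx,\ t^2x,\ t^3x,\ t^2,\ t^4&(22,33,6)&5&44,38,32,26,54,42\\
x^3+t^7x&1&t^2&(14,21,4)&3&34\\
x^5+t^5x&x&1&(10,25,8)&7&50
\end{array}$$
Here $y^2-\Phi_0$ is homogeneous, $w=\deg\Phi_0-\deg\Phi_2$, and $\sigma=dx\wedge dt/y$ has degree $-c$.

For every $(u,v)\ne(0,0)$, the equation $y^2=\Phi_0+u\Phi_1+v\Phi_2$ defines a K3 surface with Du Val singularities, on which $\sigma$ generates the canonical sheaf. In the first two rows it is a Weierstrass equation $y^2=x^3+Ax+B$ with non-zero discriminant, where $A$ and $B$ are sections of $\cO_{\PP^1}(8)$ and $\cO_{\PP^1}(12)$. We need $\ord A<4$ or $\ord B<6$ at every point. At $t=0$ this follows from $(u,v)\neq(0,0)$. At the other points of $\PP^1$ we have $\ord B\le2$ in the first row, since $B$ has degree $11$ and at most three terms, and $\ord A\le1$ in the second row. In the last row we have a double plane, branched along a sextic which is smooth at infinity. Its only possible singularities are nodes on $x=0$, and points of type $A_4$ with $t=0$ and $x\neq0$.

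By simultaneous resolution, $\norm{\sigma}$ is therefore continuous and positive for $z\in\CC$. Near $z=\infty$, put $z=\epsilon^{-w}$, and multiply each of $x,y,t$ by $\epsilon$ raised to its degree. The equation becomes $y^2=\Phi_0+\epsilon^j\Phi_1+\Phi_2$ with $j>0$, and $\sigma$ is $\epsilon^c$ times the standard form of the new equation. So $\norm{\sigma}$ is comparable to $|z|^{-c/w}$.

Now take a compactification of the relative Hilbert scheme of $m$ points on the minimal resolutions of the general fibers. The top form induced by $\sigma$ has norm a constant times $\norm{\sigma}^m$. Hence $\deg M_{\PP^1}=mc/w$. In each case $c$ is prime to $w$, and the least common multiple of the eight values of $w$ is $N(21)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:low}]
(1) Let $W$ be the normalization of $X$ in $\CC(X)(\psi^{1/\iota})$, with the crepant pull-back of $\Delta$. By the minimality of $\iota$, the general fiber of $W\to Y$ is connected. It is birational to the index one cover of the minimal model of the general fiber of $f$, resp.\ of the given klt pair. This cover has Du Val singularities, zero boundary and trivial canonical class, so its minimal resolution is a K3 surface or an Abelian surface. Thus $W\to Y$ satisfies the assumptions of Proposition \ref{prop:general} with $m=1$ and $r\le21$. Equation \eqref{eq:normal} holds on $W$ with the same $L$, and finite crepant covers preserve the thresholds $t_P$. So the two fibrations have the same moduli part, and $N(21)\bM_Y$ is $b$-free. Minimality follows from Theorem \ref{theo:sharp}.

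(2) We have $b_2\le23$ by \cite{Gua01}, and $I(22,2)=80313433200$. For $m=2$, all the fibers $F$ in the proof of Theorem \ref{theo:sharp} (1) are hyperk\"ahler manifolds.
\end{proof}

\section{Proof of Theorem \ref{theo:modular}}\label{sec:modular}

We keep the notation of \S\ref{sub:bb}. In the next two lemmas and two propositions, $r=n+2\ge5$ is odd. We put
$$N=N(r),\qquad N_i=N(\lround{r/i}),\qquad Q_d=N_1N_2\cdots N_d,$$
and for $1\le j\le n$,
$$R_j=\max_{\max(j,2)\le d\le n}\left(\binom{n-j}{n-d}Q_d\right)^{1/d}.$$

\begin{lemm}\label{lemm:volume}
If $Z\subset V$ is a subvariety of dimension $d\ge1$, then $Q_d\,(\lambda^d\cdot Z)$ is a positive integer.
\end{lemm}

\begin{proof}
Let $q$ be a prime power not dividing $N_d$, so that $q>2$ and $\varphi(q)>r/d$. An eigenspace of an element of $\Gamma$ for a primitive $q$-th root of unity has dimension at most $r/\varphi(q)<d$. Hence the points $x\notin\partial V$ with $q\mid e(x)$ form a set of dimension at most $d-2$. There are finitely many such points on $\partial V$, and none if $d=1$. So $N_d\lambda$ is a line bundle outside a closed subset of dimension at most $d-2$. Removing such a subset does not affect the Chow group of $(d-1)$-cycles, and therefore $N_d\lambda\cdot Z$ is represented by an integral cycle. We conclude by induction on $d$ and by the ampleness of $\lambda$.
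\end{proof}

\begin{lemm}\label{lemm:numbers}
We have $R_1\le N/2$, $\ n+R_2+\dots+R_n<N/2$, and $\varphi(N)>(r-1)^2$.
\end{lemm}

\begin{proof}
For $r\ge17$ there are at least three primes $p$ with $(r+1)/2<p\le r+1$ \cite{Ram19}. They divide $N$ and do not divide $N_2$. Hence
$$N/N_2\ge\tfrac18(r+3)(r+7)(r+11)\ge4n^2,\qquad\varphi(N)\ge\tfrac18(r+1)^3>(r-1)^2.$$
For $r\le15$, the last assertion of the lemma follows from $\varphi(120)=32$ and $\varphi(2520)=576$. The inequality $N/N_2\ge4n^2$ also holds for $r=7$ and $r=11$, where $N/N_2$ equals $210$ and $462$. Whenever it holds, we have for $j\ge2$
$$\binom{n-j}{n-d}Q_d\le NN_2(nN_2)^{d-2}\le\left(\frac N{2n}\right)^d,$$
and for $j=1$ the same bound with an extra factor $n$. So $R_1\le N/2$, and $R_j\le N/2n$ for $j\ge2$. As $n<N/2n$, the first two assertions follow.

It remains to treat $r=5,9,13,15$. For $d\ge3$, passing from $d-1$ to $d$ multiplies $\binom{n-j}{n-d}Q_d$ by at most $(n-2)N_3$. In these four cases $(n-2)N_3\le Q_3^{1/3}\le Q_2^{1/2}$. Hence $R_1^2\le(n-1)Q_2$, $R_2^2\le Q_2$, and $R_j^3\le Q_3$ for $j\ge3$. This gives the following upper bounds, which suffice.
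$$\begin{array}{c|c|c|c|c|c}
r&(N,N_2,N_3)&R_1&R_2&R_j\ (j\ge3)&n+R_2+\dots+R_n\\\hline
5&(120,12,2)&54&38&15&56\\
9&(5040,120,12)&1905&778&194&1755\\
13,15&(720720,2520,120)&150000&43000&6100&110113
\end{array}$$
\end{proof}

Let $x=\pi(x')$ be a point outside $\partial V$, so that $V'$ is smooth at $x'$. Let $D$ be an effective $\QQ$-Cartier $\QQ$-divisor on $V$. Since $\pi$ is finite and crepant, $(V,\Theta+D)$ is lc at $x$ if and only if $(V',\pi^*D)$ is lc at $x'$. In this case $\pi$ maps the smallest lc center $Z'$ through $x'$ onto the smallest lc center $Z$ through $x$. We write $b_x(D)$ for $b_{x'}(\pi^*D)$.

\begin{prop}\label{prop:cut}
For every $x\notin\partial V$ there is an effective $D\sim_\QQ t\lambda$ such that
\begin{enumerate}
\item $(V,\Theta+D)$ is lc at $x$ and has exactly one lc place $E$ whose center $Z$ contains $x$,
\item $\dim Z\le1$, and
\item $n+t<N(1-\frac12b_x(D))$.
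\end{enumerate}
\end{prop}

\begin{proof}
Fix a small $\epsilon>0$, and start with $D=0$, $Z=V$ and $b=n$. Suppose that $(V,\Theta+D)$ is lc at $x$, with smallest center $Z$ of dimension $d\ge2$ and with $b=b_x(D)$. Choose a rational number $\rho$ with
$$0<\rho-\left(\binom{n-\uround b}{n-d}Q_d\right)^{1/d}<\epsilon.$$
By (L4) and Lemma \ref{lemm:volume}, we have $\rho^d(\lambda^d\cdot Z)>\mult_{x'}Z'$. So for large and divisible $k$, the dimension of $H^0(Z,k\rho\lambda)$ exceeds the length of $\cO_{Z',x'}/\fm_{x'}^k$. Take a non-zero section whose pull-back to $Z'$ lies in $\fm_{x'}^k$, and extend it to $V$ by Serre vanishing. Let $H\sim_\QQ\rho\lambda$ be $1/k$ times the divisor of the extension, and let $c>0$ be the log canonical threshold of $H$ at $x$ with respect to $(V,\Theta+D)$.

Replace $D$ by $D+cH$. The new smallest center lies in $Z$ and in the support of $H$, so its dimension is smaller. By Lemma \ref{lemm:inversion} (3) on $V'$, the new local discrepancy $b^+$ is at most $b-c$. Since $\binom{n-j}{n-d}$ is non-increasing in $j$, we have $\rho<R_{\uround u}+\epsilon$ for $0<u\le b$. So $t$ increases by
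$$c\rho\le\int_{b^+}^{b}(R_{\uround u}+\epsilon)\,du.$$
We stop when $\dim Z\le1$. Then $b\le1$ by (L4), and for small $\epsilon$ Lemma \ref{lemm:numbers} gives
$$n+t\le n+R_2+\dots+R_n+n\epsilon+(1-b)R_1<\frac N2+(1-b)\frac N2.$$
This is (3). Finally we apply (L2) to obtain (1). The local discrepancy is a minimum of functions which are affine in $D$, so it is upper semicontinuous. Hence the strict inequality (3) survives a small perturbation.
\end{proof}

\begin{prop}\label{prop:lift}
For every $x\notin\partial V$ there is a section of $\cL$ which does not vanish at $x$.
\end{prop}

\begin{proof}
Take $D$, $t$, $E$ and $Z$ as in Proposition \ref{prop:cut}, and put $b=b_x(D)\le 1$ and
$$\theta=1-\frac{n+t}N>\frac b2.$$
Let $\mu\colon W\to V$ be a log resolution, and write $K_W+E+C=\mu^*(K_V+\Theta+D)$ and $C_E=C|_E$. Let $C^{\ge1}$ be the union of the components of $C$ with coefficient at least $1$. It is disjoint from $\mu^{-1}(x)$.

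\medskip
\noindent{\it Step 1: Lifting from $E$.} We have
$$\mu^*\cL-\lround C-E\sim_\QQ K_W+\{C\}+\theta\mu^*\cL.$$
By Kawamata--Viehweg vanishing, the map
$$H^0(W,\mu^*\cL-\lround C)\to H^0(E,\mu^*\cL|_E-\lround{C_E})$$
is surjective. The negative part of $C$ is exceptional, so every section on the left is pulled back from a section of $\cL$. If $Z=\{x\}$, then $\lround{C_E}\le0$, and we are done by lifting a non-zero constant.

From now on $Z$ is a curve. Let $\nu\colon T\to Z$ be its normalization and $g\colon E\to T$ the induced map. We regard $x$ as a point of $T$, by (L1). Relative Kawamata--Viehweg vanishing shows that $\cO_V\to\mu_*\cO_E(-\lround{C_E})$ is surjective near $x$. Hence $g\colon(E,C_E)\to T$ is an lc-trivial fibration, as in \cite{Kaw98}. Let $B=\sum\beta_PP$ be its divisorial part, and put $\ell=\cL\cdot Z\in\ZZ_{>0}$. Since the moduli part has non-negative degree,
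\begin{equation}\label{eq:subadj}
\deg(K_T+B)\le(1-\theta)\ell.
\end{equation}

\medskip
\noindent{\it Step 2: The coefficients of $B$.} Let $P\in T$ and $p=\nu(P)$. Then $\beta_P\ge1$ if and only if $C^{\ge1}$ meets $g^{-1}(P)$. In particular $\beta_x<1$.

Suppose that $\beta_P<1$. Then $g^{-1}(P)$ is open and closed in $\mu^{-1}(p)\cap(E\cup C^{\ge1})$. By (L3), $C^{\ge1}$ is disjoint from $\mu^{-1}(p)$. So $(V,\Theta+D)$ is lc at $p$, and $E$ is the only lc place whose center contains $p$. Thus $p\notin\partial V$ by (V2). By (L1), the curve $Z$ is smooth at $p$, and the smallest center $Z'$ through a point $p'$ above $p$ is smooth at $p'$. Let $w_P$ be the ramification index of $Z'\to Z$ at $p'$. We claim that
\begin{equation}\label{eq:beta}
\beta_P\ge1-\frac{b_p(D)}{w_P}\ge1-\frac1{w_P}.
\end{equation}
Let $h\in\cO_{V,p}$ restrict to a uniformizer of $Z$. For rational $0<c<1-\beta_P$, the pair $(E,C_E+cg^*P)$ is klt near $g^{-1}(P)$. So $(V,\Theta+D+c\dv h)$ is lc at $p$ by Lemma \ref{lemm:inversion} (1). As $\pi^*h\in\fm_{p'}^{w_P}+\cI_{Z'}$, Lemma \ref{lemm:inversion} (3) and (L4) give $cw_P\le b_p(D)\le1$. This proves \eqref{eq:beta}. In particular $B$ is effective, and $\beta_x\ge1-b$.

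Next we check that $\lround{C_E}\le g^*\lround B$. The horizontal components of $C_E$ have coefficient less than $1$. If a prime divisor has coefficient $\gamma$ in $C_E$ and multiplicity $a>0$ in $g^*P$, then $\gamma+a(1-\beta_P)\le1$, and so $\gamma<1+a\lround{\beta_P}$. Therefore the sections of $\nu^*\cL(-\lround B)$ lift to $V$ by Step 1. Since $x$ is not in the support of $\lround B$, it is enough to show that this line bundle is free. This holds if the integer
$$\delta=\ell-\deg(K_T+\lround B)$$
is at least $2$. By \eqref{eq:subadj},
\begin{equation}\label{eq:delta}
\delta\ge\theta\ell+\deg\{B\}.
\end{equation}
If $\ell\ge2$, then $\delta>b+(1-b)=1$, and we are done.

\medskip
\noindent{\it Step 3: The case $\ell=1$.} Call $P\in T$ {\it special} if $\beta_P\ge1$, or if $\beta_P<1$ and $w_P\ge2$. We claim that there are at least three special points.

If $P$ is not special, then $\pi^*h$ is a $G_{p'}$-invariant local coordinate on the $G_{p'}$-stable curve $Z'$. So $G_{p'}$ fixes $Z'$ pointwise, and it acts on $\lambda'|_{Z'}$ by a constant character. Hence $e(p)$ divides $e(q)$ for all $q\in Z$. If there were at most two special points, there would thus be $q_1,q_2\in Z$ such that $k\lambda$ is a line bundle along $Z$ for $k=\lcm(e(q_1),e(q_2))$. Since $\lambda\cdot Z=1/N$, the integer $N$ would divide $k$. But $r$ is odd, so \eqref{eq:index} gives $\varphi(e(q_i))\le r-1$ and $\varphi(k)\le(r-1)^2$. This contradicts Lemma \ref{lemm:numbers}, and proves the claim.

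By \eqref{eq:subadj} we have $\deg B<3$. So there is a special point $P$ with $\beta_P<1$, and then $w_P\ge2$. We apply \eqref{eq:beta}. If $P=x$, then $\deg\{B\}\ge1-b/2$. If $P\ne x$, then
$$\deg\{B\}\ge\tfrac12+(1-b)\ge1-\tfrac b2.$$
In both cases \eqref{eq:delta} gives $\delta\ge\theta+1-b/2>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:modular}]
If $r$ is even, then $N(r)=N(r+1)$. The inclusion $\Lambda\subset\Lambda\oplus\langle-1\rangle$ induces a morphism of Baily--Borel compactifications compatible with the bundles $\cL$. So we may assume that $r$ is odd.

If $r=3$, then $V$ is a smooth curve, say of genus $g$, and $\deg\cL=12(2g-2+\deg\Theta)>0$. The non-zero coefficients of $\Theta$ are at least $1/2$. Hence $\deg\cL\ge2g$, and $\cL$ is free.

Let $r\ge5$. By Proposition \ref{prop:lift}, we only need to consider a point $x\in\partial V$. By (V2), the multiplier ideal of $(V,\Theta)$ is the ideal of the reduced boundary. As $N>n$, Nadel vanishing shows that $H^0(V,\cL)\to H^0(\partial V,\cL)$ is surjective. Since $\partial V$ is seminormal, a section on $\partial V$ amounts to a value at each cusp of $V$ together with a modular form of weight $N$ on each boundary curve taking these values. If $x$ is a cusp, we prescribe a non-zero value at $x$ and zero at the other cusps, and realize these values by Eisenstein series. This is possible because $N\ge4$ is even. If $x$ lies on a boundary curve and is not a cusp, we take on this curve the $(N/12)$-th power of the discriminant form of weight $12$, and zero on the rest of $\partial V$. In both cases the section does not vanish at $x$. So $\cL$ and all its positive powers are free.

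Conversely, let $q>2$ be a prime power with $\varphi(q)\le r$, and let $\zeta$ be a primitive $q$-th root of unity. Choose $\alpha\in\ZZ[\zeta+\zeta^{-1}]$ which is positive at one real place and negative at the others. Give $\ZZ[\zeta]$ the form $\operatorname{Tr}(\alpha u\bar v)$, and put $\Lambda=\ZZ[\zeta]\oplus\langle-1\rangle^{r-\varphi(q)}$. This lattice has signature $(2,r-2)$. Multiplication by $\zeta$ on the first summand fixes a point of $\cD$ and acts on the corresponding line with order $q$. So all modular forms of weight not divisible by $q$ vanish at this point.
\end{proof}

\begin{rema}
Our results do not settle the effective conjecture of Prokhorov and Shokurov in general. We do not bound $r$ in terms of $m$ for singular symplectic fibers. Outside the range of Theorem \ref{theo:sharp}, we prove optimality for modular forms and not for fibrations. For Calabi--Yau fibers of dimension at least three, the compactification of \cite{BFMT25} is a natural substitute for $V$, but we do not know an analogue of (V2) for it, and every vanishing theorem above depends on (V2).
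\end{rema}

\end{document}
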